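\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}
\title[Integrability of the Connes--Kreimer Lax pair equations]{Complete integrability of the Connes--Kreimer Lax pair equations}
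\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hamiltonian Lax pair equations solved by the Connes--Kreimer factorization are completely integrable by polynomial integrals, for every Hopf algebra of finite type, at every loop order and on every symplectic leaf. For the double of an arbitrary Lie bialgebra, we prove integrability by algebraic integrals on generic leaves, and show that it can fail on a special leaf. We also put the untruncated flow of local characters in Hamiltonian form.
\end{abstract}
\maketitle

\section{Introduction}

A Lax pair equation on the loop algebra of a semisimple Lie algebra comes with two pieces of structure. A Birkhoff factorization solves the equation, and the spectral curve supplies commuting integrals of motion \cite{RS}. B\u adi\c toiu and Rosenberg found the first of these in renormalization theory. Their main theorem \cite[Theorem 5.9]{BR} states that the Connes--Kreimer factorization \cite{CK} solves
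\begin{equation}\label{lax}
\frac{dL}{dt}=[L,M],\qquad M=\frac12R(f(L)),
\end{equation}
on the Lie algebra $\fg_\cA$ of Laurent series valued infinitesimal characters of a Hopf algebra. Here $f$ is $\Ad$-covariant, and $R$ is the holomorphic part minus the pole part. They obtain Hamiltonian equations of this form by truncating the Lie algebra at loop order $k$ and passing to its double $\delta^{(k)}$. Since $\delta^{(k)}$ is nilpotent, the spectral curve gives no integrals. Integrability, for this double and for the doubles of other Lie bialgebra structures, was left open (see \cite[\S8]{BR}).

We prove that the equations on $\delta^{(k)}$ are completely integrable by polynomial integrals (Theorem~\ref{main}). This holds for every connected graded commutative Hopf algebra of finite type, for every $k$, and on every symplectic leaf. One family of integrals serves for all the equations at once.

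Earlier results for Hopf algebras concern examples. The published version of \cite{BR} contains one, and B\u adi\c toiu \cite{B} treats the constant term of the beta character for three Hopf algebras of rooted trees, whose Lie algebras have dimensions $3$, $4$ and $5$. The closest general result is due to Yakimova \cite{Y}. She proves complete integrability of Gaudin models for Lie algebras with an invariant form, provided that there are enough invariant polynomials and that the singular elements have codimension at least two. The second condition fails for rooted trees at four loops, where invariant polynomials give only one third of the required integrals (\S\ref{examples}).

In \S\S\ref{loop}--\ref{poly}, we recall the Hamiltonian setup and give a method for integrating any flow which is polynomial in time. We start from a complete commuting family unrelated to the flow, provided by \cite{VY}, and replace each function by its leading coefficient in $t$. The main point is that the new functions, together with the Hamiltonian, are again complete. In \S\ref{hopf}, we apply this to Hopf algebras.

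In \S\ref{full}, we return to Laurent series and to the full Hopf algebra, where no Hamiltonian structure was expected in \cite[\S5]{BR}. We show that the flow of local characters is Hamiltonian for a cubic Poisson bracket, with a complete set of commuting integrals (Theorem~\ref{cubic}). We also extend the results of \cite{B} to all Hopf algebras and loop orders, for generic initial data (Theorem~\ref{beta}).

In \S\ref{general}, we allow any Lie bialgebra. We obtain integrability by algebraic integrals on all generic leaves, and on every leaf if the double is an algebraic Lie algebra (Theorem~\ref{alg}). Neither condition of \cite{Y} is needed, and the $43$ families of \cite[\S8]{BR} are included. The statement for all bialgebras and all leaves is false (Proposition~\ref{counter}). We do not know whether the integrals in Theorem~\ref{alg} can always be chosen polynomial.

\section{The loop algebra and its Poisson bracket}\label{loop}

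We follow \cite{RS}. Let $\fa$ be a finite dimensional complex Lie algebra, and write $\xi\cdot y$ for the coadjoint action. Set $L\fa=\fa[\la,\la^{-1}]$ and $L\fa^*=\fa^*[\la,\la^{-1}]$, with the pairing $(L,\xi)=\Res_{\la=0}\langle L,\xi\rangle$. Subscripts $+$ and $-$ denote the parts with nonnegative and negative powers of $\la$, and $R\xi=\xi_+-\xi_-$. The Poisson bracket on $L\fa^*$ is
\begin{equation}\label{bracket}
\{F,G\}(L)=\big(L,[dF_+,dG_+]-[dF_-,dG_-]\big).
\end{equation}
The Hamiltonian vector field $\{F,\cdot\}$ is $\pi_L(dF)$, where
\[
\pi_L(\xi)=(\xi_-\cdot L)_+-(\xi_+\cdot L)_-.
\]
In particular,
\begin{equation}\label{pi}
\pi_L(\xi)=\xi_-\cdot L=-\xi_+\cdot L\qquad\text{if }\xi\cdot L=0.
\end{equation}

For $r,s\ge0$, the space $\cP_{r,s}=\{\sum_{j=-r}^sL_j\la^j\}$ is a Poisson submanifold of $L\fa^*$. It is the dual of the Lie algebra
\[
\mathfrak q_{r,s}=L\fa_+/\la^rL\fa_+\ \oplus\ \big(L\fa_-/\la^{-s-1}L\fa_-\big)^{\rm op},
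\]
so every symplectic leaf of $L\fa^*$ is a coadjoint orbit of some $\mathfrak q_{r,s}$. We call $\fa$ \emph{algebraic} if it is the Lie algebra of a linear algebraic group. Then $\mathfrak q_{r,s}$ is the Lie algebra of a product of jet groups, and the leaves are irreducible varieties. If $\fa$ is nilpotent, the leaves are orbits of a unipotent group, and so are closed.

Let $\rk\fa$ be the largest rank of the forms $y([\cdot,\cdot])$, $y\in\fa^*$. Up to signs and a zero summand, the form \eqref{bracket} at $L\in\cP_{r,s}$ is the direct sum of the corresponding forms of $\fa[z]/(z^r)$ at $(L_{-1},\dots,L_{-r})$ and of $\fa[z]/(z^s)$ at $(L_1,\dots,L_s)$. By \cite[Theorem 2.8]{RT}, $\rk(\fa[z]/(z^r))=r\rk\fa$. Thus
\begin{equation}\label{maxdim}
\text{the largest leaves in }\cP_{r,s}\text{ have dimension }(r+s)\rk\fa.
\end{equation}

\begin{defn}
A {\bf Casimir} is a function $H$ on $L\fa^*$ such that $dH(L)\cdot L=0$ for all $L$. We require that $H$ be polynomial on each $\cP_{r,s}$, and that $dH$ map each $\cP_{r,s}$ into a finite dimensional subspace of $L\fa$.
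\end{defn}

As in \cite{BR}, the name refers to invariance under $L\fa$, and the flow of a Casimir for \eqref{bracket} is in general nontrivial. The basic examples are $\psi_j(L)=\Res\la^j\psi(L(\la))$, where $j\in\mathbb Z$ and $\psi$ is an invariant polynomial on $\fa^*$. Any two Casimirs are in involution, since \eqref{pi} gives
\[
\{H,H'\}=(dH_-\cdot L,dH')=-(dH'\cdot L,dH_-)=0.
\]
If $\fa$ has a nondegenerate invariant symmetric form, we identify $\fa^*$ with $\fa$. By \eqref{pi}, the equation of motion of a Casimir is then the Lax pair equation
\begin{equation}\label{laxH}
\frac{dL}{dt}=\Big[L,\frac12R(dH(L))\Big].
\end{equation}

\begin{defn}
Let $X$ be an irreducible affine Poisson variety whose bracket has generic rank $2n$, and set $b(X)=\dim X-n$. A Poisson commutative subalgebra of $\CC[X]$ is {\bf complete} if its transcendence degree is $b(X)$. A function is {\bf completely integrable} if it lies in a complete subalgebra.
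\end{defn}

No Poisson commutative subalgebra has larger transcendence degree. On a symplectic leaf $b(X)=\frac12\dim X$, and the definition is Liouville's, with polynomial integrals. We need the following extension of Sadetov's theorem \cite{S}.

\begin{theorem}[{\cite[Theorem 2]{VY}}]\label{vy}
Let $Q$ be a connected linear algebraic group with Lie algebra $\mathfrak q$, and let $X\subset\mathfrak q^*$ be a closed irreducible $Q$-stable subvariety. Then $\CC[X]$ has a complete subalgebra.
\end{theorem}

This theorem does not allow us to prescribe a Hamiltonian in the subalgebra. That is the purpose of the next section.

\section{Polynomial flows and their integrals}\label{poly}

Let $X$ be an irreducible affine Poisson variety. We say that $H\in\CC[X]$ has \emph{polynomial flow} if all its trajectories are polynomial in $t$. Set $D=\{H,\cdot\}$. For $f\in\CC[X]$, the closed sets $\{D^mf=0\}$ then cover $X$. Since $X$ is not a countable union of proper subvarieties, $D^mf=0$ for some $m$. For $f\ne0$, let $m=\deg f$ be the largest integer with $D^mf\ne0$, and set
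\[
\ell(f)=D^mf/m!.
\]
This is the leading coefficient in $t$ of $f$ along the flow, and $D\ell(f)=0$. Leading terms with respect to a grading are a familiar source of commuting functions (see e.g.~\cite{LLL}). Here we use the degree in $t$.

\begin{lemma}\label{leading}
Let $H$ have polynomial flow, and let $B\subset\CC[X]$ be complete. Then the algebra $B'$ generated by $H$ and the $\ell(f)$, $0\ne f\in B$, is complete.
\end{lemma}

\begin{proof}
If $DB=0$, then $B'=B[H]$ and the claim is clear. Assume $DB\neq0$. Choose $\sigma\in\CC[X]$ of degree one, and set $\tau=\sigma/D\sigma$, so that $D\tau=1$. Let $K=\CC(X)$, and let $K_0$ be the kernel of $D$ on $K$. If $f$ has degree $m$, then $f-\ell(f)\tau^m$ is killed by $D^m$. By induction, $f$ is a polynomial in $\tau$ over $K_0$, of degree $m$ and with leading coefficient $\ell(f)$. Thus $K=K_0(\tau)$, and $\tau$ is transcendental over $K_0$ because $D\tau\ne0$.

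By the Jacobi identity, $K_0$ is closed under the bracket and under $\{\tau,\cdot\}$. For $u,v\in K_0$,
\begin{equation}\label{expand}
\{u\tau^i,v\tau^j\}=\{u,v\}\tau^{i+j}+\big(iu\{\tau,v\}-jv\{\tau,u\}\big)\tau^{i+j-1}.
\end{equation}
Hence $\{f,g\}=0$ implies $\{\ell(f),\ell(g)\}=0$, and $B'$ is Poisson commutative. Formula \eqref{expand} also extends the bracket to the field $\hat K=K_0((\tau^{-1}))\supset K$.

Let $F$ be the fraction field of $B$, and set $b=b(X)$. Let $k_0\subset K_0$ be the field of values at $\tau=\infty$ of the elements of $F$ of degree at most zero in $\tau$. Its nonzero elements are quotients $\ell(f)/\ell(g)$ with $f,g\in B$, so $k_0$ lies in the fraction field of $B'$. Elements of $K_0$ which are algebraically independent over $k_0$ are algebraically independent over $F$: divide a relation by a coefficient of largest degree, and set $\tau=\infty$. Therefore $\trdeg(K_0/k_0)\le\dim X-b$. Since $\trdeg K_0=\dim X-1$, we get $\trdeg k_0\ge b-1$.

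Suppose that $B'$ is not complete. Then every $u\in B'$ is algebraic over $k_0$. Let $F'$ be the algebraic closure of $F$ in $\hat K$. Lifting the minimal polynomial of $u$ to $F$ and applying Hensel's lemma, we find an element $\tilde u=u+O(\tau^{-1})$ of $F'$. Choose $f\in B$ of degree $m>0$, and take $u=\ell(f)$. Then $f/\tilde u=\tau^m(1+O(\tau^{-1}))$ has an $m$-th root $\tau+\eta\in F'$ with $\eta=O(1)$. Taking $u=H$ instead gives $H+\epsilon\in F'$ with $\epsilon=O(\tau^{-1})$.

A derivation which kills $F$ also kills $F'$. Applying this in each argument of the bracket shows that $F'$ is Poisson commutative. On the other hand, $D=\pa/\pa\tau$, so \eqref{expand} gives
\[
\{H+\epsilon,\tau+\eta\}=1+D\eta+\{\epsilon,\tau\}+\{\epsilon,\eta\}=1+O(\tau^{-1}).
\]
This is a contradiction.
\end{proof}

\begin{theorem}\label{extend}
Assume that $\CC[X]$ has a complete subalgebra. Let $\mathcal C\subset\CC[X]$ be a set of functions in involution, each with polynomial flow. Then $\mathcal C$ lies in a complete subalgebra.
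\end{theorem}

\begin{proof}
Let $H_1,\dots,H_d$ be a maximal algebraically independent subset of $\mathcal C$. Apply Lemma~\ref{leading} to $H_1,\dots,H_d$ in turn. At step $j$, the functions $H_i$ with $i<j$ are retained, since $\{H_j,H_i\}=0$ gives $\ell(H_i)=H_i$. We end with a complete subalgebra $B$ containing all the $H_i$. Every element of $\mathcal C$ is algebraic over $B$, and so commutes with $B$. Thus $B$ and $\mathcal C$ generate a complete subalgebra.
\end{proof}

\section{The integrability theorem for Hopf algebras}\label{hopf}

From now on, $\cH=\bigoplus_d\cH_d$ is a connected graded commutative Hopf algebra over $\CC$ of finite type, i.e.\ $\dim\cH_d<\infty$. Let $\fg_d$ be the space of scalar infinitesimal characters supported on $\cH_d$, so $[\fg_d,\fg_e]\subset\fg_{d+e}$. For $\cA=\CC((\la))$, we have $\fg_\cA=\prod_{d\ge1}\fg_d\otimes\cA$.

The truncation $\fg^{(k)}$ of \cite{BR} is the quotient of $\bigoplus_d\fg_d$ by the ideal $\bigoplus_{d>k}\fg_d$. Its double is $\delta^{(k)}=\fg^{(k)}\ltimes\fg^{(k)*}$, with $\fg^{(k)*}$ abelian and with the invariant form $\langle x+p,x'+p'\rangle=p(x')+p'(x)$. Both $\fg^{(k)}$ and $\delta^{(k)}$ are nilpotent.

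\begin{lemma}\label{birkhoff}
If $\fa$ is nilpotent, every Casimir on $L\fa^*$ has polynomial flow.
\end{lemma}

\begin{proof}
We use the factorization argument of \cite{RS,BR} over $\CC[t]$. The Lie algebra $\mathfrak n=L\fa\otimes\CC[t]$ is nilpotent, and every term of its lower central series is compatible with the splitting $\mathfrak n=\mathfrak n_-\oplus\mathfrak n_+$. By induction along this series, every element of the group $\exp\mathfrak n$ factors as $g_-^{-1}g_+$ with $g_\pm\in\exp\mathfrak n_\pm$.

Given a Casimir $H$ and an initial point $L^\circ$, set $\xi=dH(L^\circ)$ and factor $\exp(-t\xi)=g_-^{-1}g_+$. The curve $L(t)=g_-(t)\cdot L^\circ$ is polynomial in $t$ and starts at $L^\circ$. Since $(\eta\cdot L,dH)=-(dH\cdot L,\eta)=0$ for all $\eta$, the function $H$ is invariant under $\exp L\fa$. Hence
\[
dH(L(t))=\Ad(g_-)\xi=\dot g_-g_-^{-1}-\dot g_+g_+^{-1}.
\]
Therefore $\dot L=(\dot g_-g_-^{-1})\cdot L=dH(L)_-\cdot L$, and $L(t)$ is the trajectory by \eqref{pi}.
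\end{proof}

\begin{theorem}\label{main}
Let $\cH$ be a connected graded commutative Hopf algebra of finite type, and let $k\ge1$. Let $X$ be any symplectic leaf of $L\delta^{(k)}$, or one of the spaces $\cP_{r,s}$, or any closed irreducible Poisson subvariety of $\cP_{r,s}$. Then there is a complete subalgebra of $\CC[X]$ containing the restrictions of all Casimirs. In particular, the Lax pair equations \eqref{laxH} are completely integrable on $X$, with a common family of $b(X)$ independent polynomial integrals in involution.

The same holds on $L\fa^*$ for every nilpotent Lie algebra $\fa$.
\end{theorem}

\begin{proof}
The variety $X$ is closed in $\mathfrak q_{r,s}^*$ for some $r,s$, and is stable under the unipotent group of $\mathfrak q_{r,s}$. By Theorem~\ref{vy}, $\CC[X]$ has a complete subalgebra. The Casimirs are in involution, and have polynomial flow by Lemma~\ref{birkhoff}. Now apply Theorem~\ref{extend}.
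\end{proof}

\begin{corollary}\label{covariant}
Let $f(L)=\sum_ic_i(\la)f_i(L(\la))$ be a finite sum, where the $c_i$ are Laurent polynomials and the $f_i:\fg^{(k)}\to\fg^{(k)}$ are polynomial $\Ad$-covariant maps. Then \eqref{lax} on $L\fg^{(k)}$ is the projection of one of the integrable systems of Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Covariance under $\exp(tx)$ gives $[x,f_i(x)]=0$. The polynomial $\langle p,f_i(x)\rangle$ on $\delta^{(k)}$ is invariant under $\fg^{(k)}$, and its derivative along the action of $\alpha\in\fg^{(k)*}$ is $\langle\alpha,[x,f_i(x)]\rangle=0$. Thus $H(x+p)=\Res\langle p,f(x)\rangle$ is a Casimir. The homomorphism $\delta^{(k)}\to\fg^{(k)}$ takes $dH$ to $f(x)$, and so takes \eqref{laxH} to \eqref{lax}.
\end{proof}

\section{The full Hopf algebra and the $\beta$-function}\label{full}

The Feynman rules character takes values in Laurent series and is defined at all loop orders. In this section we treat such data, for the equations with $f(L)=2\la^jL$ studied in \cite[Corollary 5.10]{BR}.

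\subsection{Laurent series}
Any finite part of the untruncated flow is computed exactly by an integrable system.

\begin{proposition}\label{jets}
Let $L(t)$ solve $\dot L=[L,R(\la^jL)]$ in $\fg_\cA$. Its component in each degree is polynomial in $t$. For any $k$ and $N$, there is a trajectory of a system in Theorem~\ref{main} which agrees with $L(t)$, for all $t$, in degrees at most $k$ and modulo $\la^N$.
\end{proposition}

\begin{proof}
The degree $d$ component satisfies $\dot L^d=\sum_{0<e<d}[L^e,R(\la^jL^{d-e})]$. By induction, $L^d$ is a polynomial in $t$ whose coefficients are $\la$-adically continuous functions of the initial values of $L^1,\dots,L^d$. We may therefore replace the initial values of $L^1,\dots,L^k$ by sufficiently long partial sums. The resulting curve in $L\fg^{(k)}\subset L\delta^{(k)}$ is a trajectory of $\Res\la^j\langle L,L\rangle$.
\end{proof}

There is also a completeness statement for Laurent series themselves. Set $\delta=\delta^{(k)}$. Formula \eqref{bracket} defines a bracket on the polynomials in the coefficients of $L\in\la^{-r}\delta[[\la]]$. The $\psi_j$ are such polynomials and are in involution. The cotangent space is $\delta((\la))/\la^r\delta[[\la]]$. The next result is analogous to Rybnikov's theorem for semisimple Lie algebras \cite{Ry}.

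\begin{proposition}
Let $L\in\la^{-r}\delta[[\la]]$. Assume that the coordinates of $L$ in a basis of $\delta$ are linearly independent over $\CC(\la)$, and that the centralizer of $L_{-r}$ is spanned by differentials of invariant polynomials. Then the $d\psi_j(L)$, for all $\psi$ and $j$, span a maximal isotropic subspace of the cotangent space.
\end{proposition}

\begin{proof}
Let $\xi\in\delta((\la))$ be orthogonal to all $d\psi_j(L)$. Taking $\psi(y)=\frac12\langle y,y\rangle$ gives
\[
0=\big([L,(\la^jL)_+],\xi\big)=\big(\la^jL,[\xi,L]_-\big)
\]
for all $j$, so $\langle L,[\xi,L]_-\rangle=0$. The first assumption gives $[\xi,L]_-=0$. If the lowest term of $\xi$ is $\xi_m\la^m$ with $m<r$, then $[\xi_m,L_{-r}]=0$. By the second assumption, applied with homogeneous invariants, some linear combination of the $d\psi_j(L)=\la^jd\psi(L)$ has the same lowest term. We subtract it and repeat. After finitely many steps, $\xi\in\la^r\delta[[\la]]$.
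\end{proof}

Both assumptions are generic. The second holds on a dense open set by Rosenlicht's theorem \cite{Ro}, as rational invariants of a unipotent group are quotients of polynomial invariants. The first holds whenever the coefficients of $L$ are algebraically independent over $\mathbb Q$.

\subsection{The flow of local characters}
We now use neither a truncation nor a double. Let $\cA_+=\CC[[\la]]$, and let $Y$ be the grading operator of $\cH$. By \cite[Theorem IV.4.1]{M}, the beta character $\beta=\la\,\varphi^{-1}\star(\varphi\circ Y)$ identifies the local characters $\varphi$ with the elements $\beta=\sum_{i\ge0}\beta_i\la^i$ of $\fg_{\cA_+}$. Under this identification, the flows of \cite[\S7]{BR} are generated by the vector fields
\[
V_j(\beta)=[\beta,R(\la^{-1-j}\beta)]=2[\beta,(\la^{-1-j}\beta)_+].
\]
Here $j$ is their $n-2m$, and $V_j=0$ for $j<0$. For $i\ge0$, set $W_i(\beta)=\la^i\beta$. For polynomials $F,G$ in the coordinates $\beta_i(x)$, $x\in\cH$, define
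\begin{equation}\label{cubicbr}
\{F,G\}_c=\sum_{i\ge0}\big(W_iF\cdot V_iG-V_iF\cdot W_iG\big).
\end{equation}
The sum is finite, since $W_iF=W_iG=0$ for large $i$. The idea of building a bracket from a flow and a scaling symmetry is due to Hojman \cite{H}.

Fix a nonzero primitive element $\gamma\in\cH$. On the set $\mathcal U=\{\beta_0(\gamma)\ne0\}$, define functions $H_j$ by
\[
\log\beta(\gamma)=\sum_{j\ge0}H_j\la^j .
\]
Thus $H_0$ is defined up to an additive constant, and the other $H_j$ are rational. A local character lies in $\mathcal U$ exactly when its value on $\gamma$ has a pole, if $\gamma$ is homogeneous.

\begin{theorem}\label{cubic}
Formula \eqref{cubicbr} defines a Poisson bracket on $\fg_{\cA_+}$. On $\mathcal U$, we have $V_j=\{H_j,\cdot\}_c$ and $\{H_i,H_j\}_c=0$. At each point of $\mathcal U$, the $dH_j$ and the kernel of the bracket span a maximal isotropic subspace of the cotangent space.
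\end{theorem}

\begin{proof}
Clearly $[W_i,W_j]=0$, and differentiating $V_j$ along $W_i$ gives $[W_i,V_j]=V_{j-i}$. Set $A=\la^{-1-i}\beta$ and $B=\la^{-1-j}\beta$. Since $[A,B]=0$,
\[
[V_i,V_j]=4\big[\beta,[A_+,B_+]-[A_+,B]_+-[A,B_+]_+\big]=4\big[\beta,[A_-,B_-]_+\big]=0.
\]
Hence the Schouten square of $\sum_{i=0}^NW_i\wedge V_i$ is
\[
-2\sum_{j=0}^N\Big(\sum_{i=0}^jV_{j-i}\wedge V_i\Big)\wedge W_j.
\]
Each inner sum vanishes by antisymmetry. The Jacobi identity for three given functions involves only the terms with $i\le N$ for some $N$, so \eqref{cubicbr} is a Poisson bracket.

A commutator of infinitesimal characters vanishes on primitives, so $V_iH_j=0$. Also $W_i\log\beta(\gamma)=\la^i$, so $W_iH_j=\delta_{ij}$. This proves the two formulas. Finally, a covector $\xi$ orthogonal to all $dH_j$ kills all $V_j$. Then $\xi-\sum_i\xi(W_i)dH_i$ kills all $V_j$ and all $W_j$, and so lies in the kernel of the bracket.
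\end{proof}

\begin{remark}
The bracket \eqref{cubicbr} is in general degenerate, and it is different from \eqref{bracket}. Multiplication by $\la^{-r}$ transfers the theorem to infinitesimal characters with poles of order at most $r$.
\end{remark}

\subsection{The constant term of the beta character}
Along the flow of $V_j$, $j\geq0$, the constant term satisfies
\begin{equation}\label{beta0}
\dot\beta_0=[\beta_0,2\beta_{j+1}].
\end{equation}
It is conjugate to the Connes--Kreimer $\beta$-function \cite[\S6]{BR}. Following \cite{B}, we call \eqref{beta0} integrable on $\delta^{(k)}$ if there is a completely integrable polynomial $H$ on the Lie--Poisson space $\delta^{(k)}$ with $dH(\beta_0(t))=2\beta_{j+1}(t)$ for all $t$. Here $H$ may depend on the initial character.

\begin{theorem}\label{beta}
Let $\fg=\fg^{(k)}$, for any $\cH$ and $k$. If $[\beta_0,\beta_{j+1}]\notin[\fg,[\fg,\fg]]$ at $t=0$, then \eqref{beta0} is integrable on $\delta^{(k)}$.
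\end{theorem}

\begin{proof}
Let $\fg=\fg^1\supset\fg^2\supset\cdots$ be the lower central series. The curves $\beta_0(t)$ and $M(t)=2\beta_{j+1}(t)$ are polynomial by Proposition~\ref{jets}, and are constant modulo $\fg^2$. Hence $\dot\beta_0$ is a nonzero constant modulo $\fg^3$. Choose $\alpha\in\fg^*$ which vanishes on $\fg^3$ and has $\alpha(\dot\beta_0)=1$. Then $\tau(x)=\alpha(x-\beta_0(0))$ satisfies $\tau(\beta_0(t))=t$. Set $H(x+p)=\langle p,M(\tau(x))\rangle$, so that $dH(\beta_0(t))=M(t)$.

The equations of motion of $H$ are
\[
\dot x=[x,M(\tau)],\qquad \dot p=[p,M(\tau)]+\langle p,M'(\tau)\rangle[x,\alpha].
\]
On any trajectory, $x$ and $M(\tau)$ are constant modulo $\fg^2$, so $\dot\tau=\alpha(\dot x)$ is constant. The first equation is therefore a strictly triangular linear system with coefficients polynomial in $t$, and $x$ is polynomial in $t$. The same then applies to the second equation, with the filtration of $\fg^*$ by the annihilators of the $\fg^i$, because $M'(\tau)\in\fg^2$ and $[x,\alpha]$ vanishes on $\fg^2$. Thus $H$ has polynomial flow, and Theorems~\ref{vy} and~\ref{extend} apply.
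\end{proof}

The hypothesis is generic unless $\fg^{(k)}$ is abelian, in which case the flow is constant. It cannot simply be dropped (Remark~\ref{needed}).

\section{The Lax pair equation for a general double}\label{general}

In \cite[\S8]{BR}, the grading element $Z_0$ is adjoined to the Lie algebra, and all Lie bialgebra structures are allowed. The double still has a nondegenerate invariant form, but the flows need not be polynomial. We treat this case by a different argument.

\begin{defn}
A leaf $X\subset L\fa^*$ of dimension $2n$ is {\bf integrable by algebraic integrals} if some nonempty open subset of $X$, in the complex topology, carries $n$ holomorphic functions which are algebraic functions of the coordinates, have independent differentials, are in involution, and commute with every Casimir.
\end{defn}

Assume for now that $\fa$ is algebraic. Let $K$ be the algebraic closure of $\CC(X)$, and let $T$ be the symplectic $K$-vector space of derivations of $K$ over $\CC$. Call a subspace of $T$ \emph{closed} if it consists of all derivations which kill some subset of $K$. Any intersection of closed subspaces is closed.

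\begin{lemma}\label{closed}
Let $V$ be a finite dimensional rational representation of a connected complex algebraic group $Q$ with Lie algebra $\mathfrak q$, and let $y\in V\otimes K$. Then $\{\pa\in T:\pa y\in(\mathfrak q\otimes K)\cdot y\}$ is closed.
\end{lemma}

\begin{proof}
Let $Z\subset V$ be the smallest $Q$-stable closed subvariety with $y\in Z(K)$. It is irreducible, and every $\pa y$ is tangent to it. By Rosenlicht's theorem \cite{Ro}, there are a smooth $Q$-stable dense open set $Z'\subset Z$ and regular functions $f_i$ on $Z'$ such that the common kernel of the $df_i$ at each point is the tangent space of the orbit. By minimality, $y\in Z'(K)$. The given subspace consists of the derivations which kill all $f_i(y)$.
\end{proof}

We first prove integrability in the degenerate, or noncommutative, sense. For simple Poisson Lie groups, a result of this kind is due to Reshetikhin \cite{Re}.

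\begin{proposition}\label{degenerate}
Let $\fa$ be algebraic, and let $X$ be a leaf of dimension $2n$. There are rational maps $h:X\dashrightarrow\CC^d$ and $I:X\dashrightarrow\CC^{2n-d}$, generically submersions, such that $\cF=\ker dI$ is isotropic, $\cF^\perp=\ker dh$, and $\cF$ contains the vector field of every Casimir.
\end{proposition}

\begin{proof}
Let $X\subset\cP_{r,s}$, and let $L\in\cP_{r,s}\otimes K$ be the point whose coordinates are the coordinate functions on $X$. We extend scalars to $K$, and identify $T$ with the image of $\pi_L$ by $\pa\mapsto\pa L$. Let $\mathfrak z=\{\xi\in L\fa:\xi\cdot L=0\}$. By \eqref{pi},
\[
\cF:=\pi_L(\mathfrak z)=(L\fa_+\cdot L)\cap(L\fa_-\cdot L).
\]
This space contains the vector fields of the Casimirs.

A derivation $\pa$ lies in $\cF^\perp$ if and only if $(\pa L,\mathfrak z)=0$. Since $\mathfrak z$ is a $K[\la,\la^{-1}]$-module, this means that $\langle\pa L,\mathfrak z\rangle=0$ identically in $\la$. The map $\Omega(\la):\xi\mapsto\xi\cdot L(\la)$ is skew, so over $K(\la)$ its image is the annihilator of its kernel. Thus
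\[
\cF^\perp=\{\pa:\pa L\in(\fa\otimes K(\la))\cdot L\}\supset\cF.
\]

Let $\rho$ be the rank of $\Omega$ over $K(\la)$, and let $\Delta\in K[\la]$ be the monic greatest common divisor of the $\rho\times\rho$ minors of $\la^r\Omega$. Let $\Sigma$ consist of $0$, $\infty$ and the roots of $\Delta$. Comparing the rank of $\Omega$ with that of the augmented matrix $(\Omega,\pa L)$, we see that $\pa\in\cF^\perp$ if and only if $\pa(L(\mu))\in\fa\cdot L(\mu)$ for all $\mu\in\CC\setminus\Sigma$. By Lemma~\ref{closed}, $\cF^\perp$ is closed.

We next show that $\cF$ is closed. For $\mu\in K$, set $z=\la-\mu$ and $\mathfrak k_\mu=\fa[[z]]$. For $\mu=\infty$, set $z=\la^{-1}$ and $\mathfrak k_\mu=z\fa[[z]]$. By the Smith normal form over $K[\la]$ and over $K[\la^{-1}]$, we have $\pa\in\cF$ if and only if
\begin{equation}\label{local}
\pa L\in\mathfrak k_\mu\cdot L
\end{equation}
for all $\mu\in K\cup\{\infty\}$. If $\pa\in\cF^\perp$ and $\mu\notin\Sigma$, then \eqref{local} is automatic, because the nonzero invariant factors are units at $\mu$.

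If $\pa\in\cF$, then $\pa L=\xi\cdot L$ with $\xi$ polynomial in $\la$, so $\pa\Omega=-(\ad\xi)^T\Omega-\Omega\ad\xi$. Hence $\pa$ preserves the ideal generated by the minors above, and $\Delta$ divides $\pa\Delta$. As $\Delta$ is monic, $\pa\Delta=0$. So $\pa$ kills the finite points of $\Sigma$.

Conversely, suppose that $\pa$ kills these points, and let $\mu\in\Sigma$. Then $\pa$ commutes with expansion in powers of $z$. Let $y_{\mu,N}$ be the image of $L$ in $z^{-r-s}\fa^*[[z]]/z^N\fa^*[[z]]$. Submodules of a finitely generated $K[[z]]$-module are $z$-adically closed, so \eqref{local} is equivalent to $\pa y_{\mu,N}\in\mathfrak k_\mu\cdot y_{\mu,N}$ for all $N$. Each of these conditions defines a closed subspace, by Lemma~\ref{closed} applied to a jet group. Thus $\cF$ is the intersection of these closed subspaces, of $\cF^\perp$, and of the annihilator of the finite points of $\Sigma$. So $\cF$ is closed.

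Finally, $\cF$ and $\cF^\perp$ are spanned by derivations of $\CC(X)$. If such a derivation kills $u\in K$, it kills the coefficients of the minimal polynomial of $u$. Both spaces are therefore cut out by differentials of rational functions, and we choose $I$ and $h$ among these.
\end{proof}

\begin{theorem}\label{alg}
A symplectic leaf $X\subset L\fa^*$ is integrable by algebraic integrals in each of the following cases:

(i) $\fa$ is algebraic;

(ii) $\fa$ has a nondegenerate invariant symmetric form, and $X$ has maximal dimension among the leaves of some $\cP_{r,s}$.
\end{theorem}

\begin{proof}
(i) Theorem~\ref{vy}, applied to the closure of $X$, gives a polynomial map $F:X\to\CC^n$ such that $\Lambda=\ker dF$ is generically Lagrangian. We work near a general point $x$, where $F$, $h$, $I$ and $(F,h)$ have constant rank. Set
\[
U=\ker d(F,h)=\Lambda\cap\cF^\perp=(\Lambda+\cF)^\perp.
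\]
Then $U\cap\cF=\Lambda\cap\cF$ and $\dim U=n-d+\dim(U\cap\cF)$. Thus the isotropic space $U+\cF$ has dimension $n$, and is Lagrangian.

Choose an $n$-dimensional subvariety $\Gamma$, smooth at $x$ and transverse to $U+\cF$ there. The local fibers of $(F,h)$ through $\Gamma$ form a submanifold $S$ with $T_xS=T_x\Gamma\oplus U_x$. Projection along these fibers is a retraction $\sigma:S\to\Gamma$ with $\ker d\sigma=U$. Since $T_xS+\cF_x=T_xX$, the map $I|_S$ is a submersion. The kernel of its differential contains $U\cap\cF$ and has dimension $n+\dim U-(2n-d)=\dim(U\cap\cF)$, so it equals $U\cap\cF$. Therefore $\sigma=\Psi\circ I|_S$ for a holomorphic map $\Psi$.

Let $J=\Psi\circ I$, defined near $x$ in $X$, and let $J_1,\dots,J_n$ be its components in algebraic local coordinates on $\Gamma$. They are algebraic functions, since this class is closed under composition and under the implicit function theorem. They are independent, because $J$ extends $\sigma$. They are killed by $\cF$, and so commute with all Casimirs.

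At points of $S$, $\ker dJ=U+\cF$ is Lagrangian, so $\{J_i,J_j\}=0$ on $S$. The Hamiltonian vector fields of the components of $h$ span $\cF$. By the Jacobi identity, $\{J_i,J_j\}$ is therefore constant on the local fibers of $I$. These fibers all meet $S$, so $\{J_i,J_j\}=0$.

(ii) We embed $\fa$ in an algebraic Lie algebra $\bar\fa$ with $\rk\bar\fa=\rk\fa$. Let $\mathfrak h$ be a Cartan subalgebra of $\fa$, with generalized root spaces $\fa^\alpha$. These grade $\fa$ by the lattice generated by the roots, and so define an action of a torus. Let $\mathfrak t$ be its Lie algebra, and set $\bar\fa=\mathfrak t\ltimes\fa$. For $y\in\mathfrak h$, let $t_y\in\mathfrak t$ act on $\fa^\alpha$ by $\alpha(y)$. Then $\bar\fa$ is spanned by $\mathfrak t$ and by ad-nilpotent elements, namely the $y-t_y$ and the elements of the $\fa^\alpha$, $\alpha\ne0$. A linear Lie algebra generated by algebraic subalgebras is algebraic \cite{C}, and a Lie algebra with algebraic adjoint image is algebraic \cite{G}. Hence $\bar\fa$ is algebraic.

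A general $\bar y\in\bar\fa^*$ is conjugate to one whose restriction $y\in\fa^*=\fa$ lies in $\mathfrak h$. Since $\mathfrak h$ is orthogonal to $[\mathfrak t,\bar\fa]=\bigoplus_{\alpha\ne0}\fa^\alpha$, the kernel of $\bar y([\cdot,\cdot])$ then contains $\mathfrak t$. Thus $\rk\bar\fa=\rk\fa$.

It follows that whenever $y$ has maximal rank, $\bar\fa$ is the sum of $\fa$ and the kernel of $\bar y([\cdot,\cdot])$. For such $y$ and for $\xi\in\fa$, the equation $\xi\cdot y=0$ implies $\xi\cdot\bar y=0$. Apply this to the values of $L$ and $dH(L)$ at $\la=\mu$, for general $L$ and $\mu$. By continuity, every Casimir $H$ on $L\fa^*$ pulls back to a Casimir on $L\bar\fa^*$.

Lift a point of $X$ to a point $\bar L$ of the space $\cP_{r,s}$ for $\bar\fa$, and let $\bar X$ be the leaf of $\bar L$. By \eqref{maxdim}, $\dim\bar X\le\dim X$. Restriction to $\fa$ is a linear Poisson map, and the Hamiltonian vector fields of pulled back functions project onto $TX$. So these fields span $T\bar X$ near $\bar L$, and restriction is a symplectic isomorphism from a neighborhood of $\bar L$ in $\bar X$ onto an open subset of $X$. Now apply (i) at a general point of this neighborhood.
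\end{proof}

Case (ii) applies to the double of every finite dimensional Lie bialgebra, and its leaves fill a dense open subset of $\cP_{r,s}$. Case (i) covers every leaf for the standard double of $\fg^{(k)}\rtimes\CC Z_0$, since $Z_0$ generates an action of $\CC^*$.

\section{Worked examples}\label{examples}

We first compute the integrals in a case where the Casimirs do not suffice. We then show that Theorem~\ref{alg} fails without its hypotheses.

\subsection{Rooted trees at four loops}
For the Hopf algebra of rooted trees, $\fg_1,\dots,\fg_4$ have dimensions $1,1,2,4$, and $\bigoplus_d\fg_d$ is a free Lie algebra \cite{F}. So $\fg^{(4)}$ has a basis consisting of $e_1,e_2,e_3,e_3',e_4,e_4'$ and two further central elements, with nonzero brackets
\[
[e_1,e_2]=e_3,\qquad[e_1,e_3]=e_4,\qquad[e_1,e_3']=e_4'.
\]
Write $\delta^{(4)}=\CC e_1\oplus W\oplus\CC e_1^*$, where $W$ is spanned by the remaining basis vectors and their duals. The operator $\Theta=\ad e_1|_W$ has rank $6$, and $[w,w']=\langle\Theta w,w'\rangle e_1^*$ on $W$. The element $ae_1+w+ce_1^*$ has adjoint rank $6$ if $a\ne0$, and at most $2$ if $a=0$. Thus the singular elements form a hyperplane.

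Let $L=ae_1+w+ce_1^*\in\cP_{0,s}$, and let $x_i,x_i'$ be the coefficients of $e_i,e_i'$ in $w$. The polynomials $a(\la)$ and $x_2(\la)$ are constant on leaves. Take a leaf $X$ on which $a$ has $s$ distinct roots $\mu_1,\dots,\mu_s$, with $x_2(\mu_i)\ne0$. These conditions are generic.

For $\eta\in W$, let $\xi$ be a long partial sum of the expansion of $\eta/(\la-\mu_i)$ in powers of $\la^{-1}$. The $W$-component of $\pi_L(\xi)$ is $-a(\la)\Theta\eta/(\la-\mu_i)$. Hence the $w(\mu_i)$ move independently in translates of $\Theta W$. By \eqref{maxdim}, $\dim X=6s$, and the $w(\mu_i)$ give local coordinates on $X$.

By \eqref{pi}, the vector field of a Casimir moves each $w(\mu_i)$ by a multiple of $\Theta w(\mu_i)$. So at most $s$ Casimirs are independent on $X$, whereas $3s$ integrals are needed. A complete set is given by the values at $\mu_1,\dots,\mu_s$ of
\[
\langle L,L\rangle,\qquad x_3^2-2x_2x_4,\qquad x_3x_3'-x_2x_4'.
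\]
Indeed, the values of the first function are restrictions of Casimirs. The other two functions are invariant under $e^{t\Theta}$, so their values commute with all Casimirs. They commute with each other because their differentials lie in the abelian algebra $L\fg^{(4)*}$. Differentiating along $e_2^*,e_4,e_4'\in\Theta W$ gives a triangular matrix with diagonal $2x_2,-2x_2,-x_2$, which proves independence.

\begin{remark}\label{needed}
In this Lie algebra, $\beta(t)=e_1+\la^2e_2+2t\la e_3+2t^2e_4$ is a trajectory of $V_0$. Its constant term $e_1+2t^2e_4$ is nonconstant, but has zero velocity at $t=0$. It is therefore not a trajectory of any polynomial vector field, so some hypothesis is needed in Theorem~\ref{beta}.
\end{remark}

\subsection{A nonintegrable leaf}
For the Hopf algebra of ladder trees, $\fg^{(7)}$ is abelian of dimension seven. Any Lie bracket on $\mathfrak s=\fg^{(7)*}$ is then a Lie bialgebra structure on $\fg^{(7)}$, with double $\fa=\mathfrak s\ltimes\mathfrak s^*$. Fix numbers $\theta_1,\theta_2,\theta_3$ which are linearly independent over $\mathbb Q$. Let $\mathfrak s$ have the basis $p_1,p_2,p_3,u_1,u_2,u_3,z$, with nonzero brackets
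\[
[p_i,u_i]=u_i,\quad[p_1,p_2]=\theta_3z,\quad[p_2,p_3]=\theta_1z,\quad[p_3,p_1]=\theta_2z.
\]
This Lie algebra models the well known motion of a charged particle along an irrational magnetic field on a $3$-torus.

\begin{proposition}\label{counter}
For this double, $L\fa$ has a six dimensional leaf on which the Lax pair equation $\dot L=[L,R(L)]$ does not have three independent algebraic integrals in involution.
\end{proposition}

\begin{proof}
The set $\mathcal O=\{z=1,\ u_1u_2u_3\ne0\}\subset\mathfrak s^*$ is a coadjoint orbit, with coordinates $p_i,u_i$. Set $\theta=\sum_i\theta_ip_i\in\mathfrak s$. For $L=\theta+\la^{-1}y$ with $y\in\mathcal O$, we have $\pi_L(\xi)=\la^{-1}[y,\xi_0]$. So $\theta+\la^{-1}\mathcal O$ is a leaf isomorphic to $\mathcal O$. The Hamiltonian of the equation is $\Res\langle L,L\rangle=2\sum_i\theta_ip_i$. It commutes with each $p_j$, and its vector field is $2\sum_i\theta_iu_i\,\pa/\pa u_i$.

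The group $\{(e^{\theta_1t},e^{\theta_2t},e^{\theta_3t})\}$ is Zariski dense in $(\CC^*)^3$, so every rational integral depends only on $p_1,p_2,p_3$. The coefficients of the minimal polynomial of an algebraic integral are rational integrals, so the same holds for algebraic integrals. Given three independent ones, the $p_i$ are locally functions of them. If they were in involution, we would have $\{p_1,p_2\}=0$. But $\{p_1,p_2\}=\theta_3\ne0$.
\end{proof}

\end{document}
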